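\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\HOD}{\mathsf{HOD}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\res}{\mathord{\upharpoonright}}

\begin{document}

\title{Characterizing the spectra of set theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of a set theory is the set of heights of its countable $\beta$-models. We show that the spectra of the theories $\ZFC+\varphi$, where $\varphi$ is a single sentence, are exactly the $\Sigma^1_1$ subsets of the spectrum of $\ZFC$. More generally, a property of countable transitive models of $\ZFC$ is $\Sigma^1_1$ if and only if it can be expressed by one first-order sentence about an outer model. We also show that every r.e.\ extension of $\ZFC$ has the same position as a single sentence in the $\beta$-ordering of Jeon, Lutz, Pakhomov, and Walsh. Finally, we determine which models occur as definable inner models of the unique $\beta$-model of some $\ZFC+\varphi$.
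\end{abstract}

\maketitle

\section{Introduction}

Jeon, Lutz, Pakhomov, and Walsh \cite{JLPW} propose to measure the strength of a theory by its well-founded models. For set theories, their relation $S<_\beta T$ holds when each transitive model of $T$ has a transitive model of $S$ as an element. Unlike consistency strength, this relation is well-founded on the theories that have such models. They compute the supremum of the resulting ranks for arbitrary, recursively axiomatized, and finitely axiomatized theories. These results tell us how long the hierarchy is. In this paper we determine, for extensions of $\ZFC$, which classes of models can occur in it.

The basic invariant is the following.

\begin{definition}
The \emph{spectrum} $\Spec(T)$ of a theory $T\supseteq\ZFC$ is the set of heights of countable transitive models of $T$.
\end{definition}

On r.e.\ extensions of $\ZFC$, the relation $<_\beta$ compares the least elements of the spectra (Lemma~\ref{heights}). The whole spectrum is relevant to relative consistency as well. Forcing and inner models do not change the ordinals, so proofs by these methods establish inclusions between spectra.

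There is one evident constraint on spectra. Call a class of countably infinite transitive sets $\Sigma^1_1$ if some $\Sigma^1_1$ set of binary relations on $\omega$ has, as its well-founded extensional members, exactly the copies of sets in the class. The spectrum of an r.e.\ theory is $\Sigma^1_1$.

One expects many more constraints, especially for a \emph{finite extension} $\ZFC+\varphi$, which is the form of the usual large cardinal hypotheses. The witness to a $\Sigma^1_1$ property may be an enumeration of the model or a truth predicate for it, and no model of $\ZFC$ can define such an object. Moreover, a single sentence is subject to the reflection theorem. Our first theorem says that there are no further constraints.

\begin{theorem}\label{spectra}
A set $C\subseteq\Spec(\ZFC)$ is the spectrum of a finite extension of $\ZFC$ if and only if it is $\Sigma^1_1$. It is the spectrum of some extension of $\ZFC$ if and only if it is $\Sigma^1_1$ in a real parameter.
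\end{theorem}

We obtain this from a statement about the models themselves. It implies that every existential second-order property of a countable transitive model of $\ZFC$ amounts to the existence of an outer model with a first-order property.

\begin{theorem}\label{classes}
There is a formula $\iota(x)$, defining an inner model $\iota^M$ in each transitive $M\vDash\ZFC$, such that the following are equivalent for every class $\mathcal K$ of countable transitive models of $\ZFC$:
\begin{enumerate}
\item $\mathcal K$ is $\Sigma^1_1$.
\item For some sentence $\varphi$, $\mathcal K=\{\iota^M\mid M\text{ is a transitive model of }\ZFC+\varphi\}$.
\end{enumerate}
\end{theorem}

By \cite{JLPW}, over a suitable base the ranks of finitely axiomatized theories and the ranks of recursively axiomatized theories have the same supremum. Over $\ZFC$ we can match theories one at a time.

\begin{theorem}\label{ranks}
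For every r.e.\ $T\supseteq\ZFC$ there is a sentence $\varphi$ such that $T$ and $\ZFC+\varphi$ have the same $<_\beta$-predecessors, and the same $<_\beta$-successors among extensions of $\ZFC$. In particular, if $T$ has a transitive model, then the two theories have the same $\beta$-rank.
\end{theorem}

Lastly, we consider the sentences that leave nothing undecided. Call $M$ \emph{$\beta$-categorical} if it is the only transitive model of some finite extension of $\ZFC$. In the following, $\alpha^+$ is the least admissible ordinal above $\alpha$. An admissible ordinal $\alpha$ is \emph{isolated} if it is the least element of a $\Sigma^1_1$ set of ordinals and, for some $\Sigma_1$ formula $\sigma$, it is also the least admissible ordinal such that $L_{\alpha^+}\vDash\sigma(\alpha)$.

\begin{theorem}\label{categorical}
A countable transitive model $N$ of $\ZFC$ of height $\alpha$ is a definable inner model of a $\beta$-categorical model if and only if $\alpha$ is isolated and $N\in L_{\alpha^+}$.
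\end{theorem}

Heights of transitive models, and the number of models of a given height, were studied by H.~Friedman \cite{HF}, Suzuki and Wilmers \cite{SW}, and Enayat \cite{En}. Bilinsky and Hayut \cite{BH} ask which ordinals can be pinned down as heights by theories with an additional predicate. Carl and Schlicht \cite{CS} study uniqueness for proper class models. Theorems \ref{spectra} and \ref{classes} are set-theoretic counterparts of the theorems of Jones and Selman \cite{JS} and Fagin \cite{Fa} on finite structures; compare also Harrison-Trainor's description of Scott spectra \cite{HT}. The classical way to turn a scheme into a sentence, due to Kleene and to Craig and Vaught \cite{CV}, adds a satisfaction predicate. That method is not available here, since our sentence may only use $\in$.

Our main tool is a different way of turning a scheme into a sentence (Theorem~\ref{compression}). Its proof uses McAloon's coding into the continuum function \cite{Mc}, with generically chosen bits as in \cite{BT}, and the club-shooting argument of Abraham and Shelah \cite{AS}. Clubs of non-models of $\ZFC$ appear in \cite{SF94}, and Stanley \cite{St} exploited class forcing that is special to the minimal model. Theorems \ref{spectra}, \ref{classes}, and \ref{categorical} also use the coding theorems of Jensen, Beller, and David, which we quote. We do not address uncountable heights.

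\section{Preliminaries}

We work in $\ZFC$ and identify $\beta$-models of set theory with transitive sets. An inner model of $M$ has the same ordinals as $M$. Definability is without parameters unless we say otherwise. We write $h(T)=\min\Spec(T)$. The next lemma is well known; compare \cite{So}.

\begin{lemma}\label{heights}
If $S,T\supseteq\ZFC$ are r.e.\ and have transitive models, then $S<_\beta T$ if and only if $h(S)<h(T)$.
\end{lemma}
\begin{proof}
For the forward direction, consider a model of $T$ of height $h(T)$. For the converse, by the L\"owenheim--Skolem theorem it suffices to treat a countable transitive $M\vDash T$. Let $M[g]$ be a generic extension in which $h(S)$ is countable. The existence of a model of $S$ with ordinals of type $h(S)$ is $\Sigma^1_1$ in a code for $h(S)$, so $M[g]$ has such a model. By Shoenfield absoluteness, $M$ has a transitive model of $S$.
\end{proof}

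Let $\mathcal L_A$ be the language with $\in$ and a unary predicate $A$. The theory $\ZFC[A]$ consists of $\ZFC$, with $A$ allowed in the schemes, together with $A\subseteq\Ord$ and $V=L[A]$. A model of $\ZFC[A]$ has a definable well-ordering of type $\Ord$, and the word ``least'' refers to this ordering. Hence its definable elements form a pointwise definable elementary substructure. Two pointwise definable transitive structures with the same theory are equal.

A filter on a class forcing is \emph{generic} if it meets all dense classes that are definable with parameters. We use the following three results. The first is standard \cite{Fe}. The second is Jensen's coding theorem \cite{BJW}; see also \cite[Chapter 4]{SF00}. The third is due to Beller \cite{BJW} and David \cite{Da}.

\begin{theorem}\label{quoted}
Let $N$ be a countable transitive model of $\ZFC$ of height $\alpha$.
\begin{enumerate}
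\item Suppose that $(N,A)$ satisfies $\ZFC$ with $A$ in the schemes. If $Y$ is generic over $(N,A)$ for the forcing $2^{<\Ord}$ of $N$, then $(N,A,Y)$ satisfies $\ZFC$ with both predicates in the schemes, and $N=L_\alpha[Y]$.
\item If $(N,A)\vDash\ZFC[A]$, then there is a class forcing over $(N,A)$, definable with parameters, whose generic extensions are models $L_\alpha[R]$ of $\ZFC$ such that $R\subseteq\omega$ and $A$ is definable with parameters over $L_\alpha[R]$.
\item If $N=L_\alpha[R_0]$ with $R_0\subseteq\omega$, then there is a class forcing over $N$, definable with parameters, whose generic extensions are models $L_\alpha[R]$ of $\ZFC$ such that $R\subseteq\omega$ and $L_\eta[R]\nvDash\ZFC$ for all $\eta<\alpha$.
\end{enumerate}
\end{theorem}

In the last section we use some standard facts about admissible sets \cite{Ba,Sa}. A $\Sigma^1_1(w)$ singleton is hyperarithmetic in $w$, and so belongs to every admissible set containing $\omega$ and $w$. A property of reals $t$ that is uniformly $\Sigma_1$ over $L_{\omega_1^t}[t]$ is $\Pi^1_1$. An admissible set contains the transitive collapse of each well-founded extensional relation in it.

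\section{Every scheme is captured by a sentence}

This section is devoted to the following theorem. Here $a(x)$ is a fixed formula in the language of $\in$, given in \S\ref{iteration}, that defines a class of ordinals. For $M\vDash\ZFC$ we put $M^-=(L[a],\in,a)^M$, which is a model of $\ZFC[A]$.

\begin{theorem}\label{compression}
Let $T\supseteq\ZFC[A]$ be an r.e.\ $\mathcal L_A$-theory, and let $\lambda$ be an ordinal given by a definition in $\ZFC[A]$. One can compute a sentence $\varphi$ in the language of $\in$ such that:
\begin{enumerate}
\item If $M$ is a transitive model of $\ZFC+\varphi$, then $M^-\vDash T$.
\item If $N$ is a pointwise definable transitive model of $T$, then there is exactly one transitive $M\vDash\ZFC+\varphi$ with $M^-=N$. It satisfies $V_\lambda^M=V_\lambda^N$, where $\lambda$ is computed in $N$.
\end{enumerate}
\end{theorem}

Here is the idea. The sentence $\varphi$ asks for a club on which the $m$-th axiom of $T$ holds at every point that passes the $m$-th of a sequence of largeness tests. Reflection then gives back all of $T$. We can add such a club without losing Replacement, because there are long closed sets of ordinals that are highly correct and yet fail a largeness test. To make the extension unique, we enlarge the scheme so that it describes the theory of the extension. This is circular, and we resolve the circularity by the recursion theorem.

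\subsection{The coding iteration}\label{iteration}
Let $\langle\nu_i\mid i\in\Ord\rangle$ enumerate the fixed points of the $\beth$ function that are not limits of such fixed points. Note that $\nu_i>\sup_{j<i}\nu_j\ge i$. In this section a superscript $+$ denotes the cardinal successor. Put
\[
B=\{i\mid 2^{\nu_i^+}>\nu_i^{++}\}.
\]
Every ordinal is uniquely of the form $3\gamma+r$ with $r<3$. Using G\"odel's pairing function, define
\[
a=\{\eta\mid 3\langle\eta,\zeta\rangle\in B\text{ for unboundedly many }\zeta\},
\qquad X=B\cap\{3\gamma+1\mid\gamma\in\Ord\}.
\]

In $\ZFC[A]$, let $\langle\bbQ_\delta\mid\delta\in\Ord\rangle$ be the following iteration with full support. Stages $i<\lambda$ are trivial. At stage $i\ge\lambda$ we force with the lottery sum of
\[
\Add(\nu_i^{++},1)\quad\text{and}\quad\Add\bigl(\nu_i^+,(2^{\nu_i})^{++}\bigr),
\]
as computed in the extension by $\bbQ_i$. Thus the generic filter selects one of the two posets and is generic for it. The \emph{bit} at $i$ is $0$ if it selects the first and $1$ if it selects the second. As usual, the coordinates of conditions are taken from a set of names of small rank that represents every name for an element of the iterand. If $G_\delta\subseteq\bbQ_\delta$ is generic and $i\le\delta$, then $G_i$ denotes its restriction to $\bbQ_i$.

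\begin{lemma}\label{coding}
Let $N\vDash\ZFC[A]$ be transitive and let $G_\delta\subseteq\bbQ_\delta$ be generic over $N$.
\begin{enumerate}
\item $\bbQ_i\in V_{\nu_i}^N$ for all $i$.
\item For $i\le\delta$, the models $N[G_i]$ and $N[G_\delta]$ have the same $V_{\nu_i}$.
\item $N$ and $N[G_\delta]$ compute the same sequence $\langle\nu_i\rangle$. For $\lambda\le i<\delta$, we have $N[G_\delta]\vDash i\in B$ if and only if the bit at $i$ is $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item follows by induction on $i$. Hence $\nu_i$ remains a $\beth$ fixed point in $N[G_i]$.

All iterands from stage $i$ on are closed under descending $\nu_i$-sequences. Since supports are full, a descending sequence of at most $\nu_i$ conditions with a common restriction to $i$ has a lower bound with that restriction. By mixing, we can reduce any name for an ordinal to a $\bbQ_i$-name without changing the restriction to $i$. So $N[G_\delta]$ has no new $\nu_i$-sequences of ordinals over $N[G_i]$, which gives (2).

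It follows that each $\nu_i$ is a $\beth$ fixed point in $N[G_\delta]$, by (1) for $i\ge\delta$ and by (2) for $i<\delta$. Forcing creates no new fixed points, so the sequence is unchanged. Let $\mu=\nu_i^+$, which both posets at stage $i$ preserve. The first poset forces $2^\mu=\mu^+$. The second has the $(2^{\nu_i})^+$-chain condition and forces $2^\mu>\mu^+$. By (2), later stages do not affect this.
\end{proof}

\subsection{The sentence and the conditions}
Fix a recursive enumeration $\langle\tau_m\mid m<\omega\rangle$ of $T$. Fix also a recursive enumeration $\langle\psi_m\mid m<\omega\rangle$ of the formulas in the language of $\in$, written with $\neg$, $\wedge$, and $\exists$, in which each formula comes after its proper subformulas. The definitions below mention an index $e$ of a partial recursive function. We choose $e$ at the end of this subsection.

Given a class $A$ of ordinals, let $N_\xi=(V_\xi\cap L[A],\in,A\cap\xi)$ for $\xi>0$. We write $\prec_k$ for $\Sigma_k$-elementarity in $\mathcal L_A$.

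\begin{definition}
An ordinal $\xi$ is \emph{$k$-large} if $\{\eta<\xi\mid N_\eta\prec_kN_\xi\}$ has order type $\xi$. It is \emph{good} if the following hold whenever $\{e\}(m)=\langle k,\rho\rangle$, where $\rho$ is an $\mathcal L_A$-sentence and $\xi$ is $k$-large:
\begin{enumerate}
\item $N_\xi\vDash\tau_m$.
\item If $\psi_m$ is a sentence, then $V_\xi\vDash\psi_m$ if and only if $N_\xi\vDash\rho$.
\end{enumerate}
The sentence $\varphi$ says that $V=\HOD$, that $X$ is unbounded, and that all sufficiently large limit points of $X$ are good, with $a$ in the role of $A$.
\end{definition}

A $(k+1)$-large ordinal is $k$-large. In a model $N$ of $\ZFC[A]$, the class $C_k=\{\xi\mid N_\xi\prec_kN\}$ is a definable club for each $k\ge1$. An ordinal $\xi\in C_k$ is $k$-large exactly when $C_k\cap\xi$ has order type $\xi$.

The remaining definitions are made in $\ZFC[A]$. We write $|q|=\delta$ for $q\in\bbQ_\delta$. For conditions of arbitrary lengths, $q'\le q$ means that $|q'|\ge|q|$ and $q'\res|q|\le q$. If $q'\res|q|=q$, then $q'$ is an \emph{end-extension} of $q$.

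\begin{definition}
The class $\bbP$ consists of the conditions $q\in\bbQ_\delta$, for any $\delta$, that force the following:
\begin{enumerate}
\item[(P1)] If $i=3\langle\eta,\zeta\rangle\in[\lambda,\delta)$, then the bit at $i$ is $1$ if and only if $\eta\in A$.
\item[(P2)] Every limit point $\xi\le\delta$ of $\{3\gamma+1\in[\lambda,\delta)\mid\text{the bit at $3\gamma+1$ is }1\}$ is good.
\end{enumerate}
In (P2), $N_\xi$ is taken from the ground model and $V_\xi$ from the extension.
\end{definition}

By Lemma~\ref{coding}(2), the extensions by $G_\delta$ for $\delta\ge\xi$ all agree on whether $\xi$ is good.

We do not claim that $\bbP$ is a tame class forcing, so we set up its forcing relation by hand. A \emph{term} is a pair $s=\langle\delta,\dot x\rangle$ in which $\dot x$ is a $\bbQ_\delta$-name. Its value $s^G$ is the value of $\dot x$ under $G_\delta$.

\begin{definition}
For $q\in\bbP$ and terms $\vec s$, define $q\Vdash^*\psi(\vec s)$ as follows.
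\begin{enumerate}
\item For atomic $\psi$, it means that $|q|$ is at least the first coordinate of each term and that $q$ forces $\psi(\vec s^{\,G})$ in $\bbQ_{|q|}$.
\item $q\Vdash^*\psi\wedge\chi$ if $q\Vdash^*\psi$ and $q\Vdash^*\chi$.
\item $q\Vdash^*\neg\psi$ if no $r\le q$ in $\bbP$ satisfies $r\Vdash^*\psi$.
\item $q\Vdash^*\exists x\,\psi(x)$ if $q\Vdash^*\psi(s)$ for some term $s$.
\end{enumerate}
Let $D_j(\vec s)$ be the class of $q\in\bbP$ such that $q\Vdash^*\psi_j(\vec s)$ or $q\Vdash^*\neg\psi_j(\vec s)$. A condition $q$ \emph{captures} a class $D\subseteq\bbP$ if it forces in $\bbQ_{|q|}$ that $D$ meets $\bigcup_{\gamma\le|q|}G_\gamma$.
\end{definition}

For each fixed formula, the relation $\Vdash^*$ is definable. Each $D_j(\vec s)$ is dense in $\bbP$. Both $\Vdash^*$ and capturing persist to stronger conditions.

Let $\langle E_m\mid m<\omega\rangle$ list the classes defined by the $\mathcal L_A$-formulas with one free variable, using a recursive enumeration that repeats each formula infinitely often. Let $p_0\in\bbP$ be the empty condition. Let $p_{m+1}$ be the least $p\le p_m$ in $\bbP$ such that
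\begin{itemize}
\item $p\in D_m$, if $\psi_m$ is a sentence, and
\item $p$ lies below an element of $E_m\cap\bbP$, if some extension of $p_m$ in $\bbP$ does.
\end{itemize}
Each $p_m$ is defined by a formula that we can compute from $e$ and $m$. If $\psi_m$ is a sentence, let $\rho_m$ be the $\mathcal L_A$-sentence ``$p_{m+1}\Vdash^*\psi_m$.'' Otherwise let $\rho_m$ be a tautology. Let $\Step_m(q,\eta,\vec t\,)$ be the formula
\begin{quote}
there is an end-extension $q'\in\bbP$ of $q$ with $|q'|\ge\eta$ that captures $D_m(\vec t\,)$ and captures $D_j(\vec s)$ for all $j<m$ and $\vec s\in N_\eta$.
\end{quote}
By counting quantifiers, compute numbers $1\le k_0<k_1<\cdots$ such that every subformula of
\[
\exists y\,(y=\nu_i),\qquad\Step_m,\qquad q\Vdash^*\psi_j(\vec s),\qquad\tau_j,\qquad\rho_j\qquad(j<m)
\]
is logically equivalent to a $\Sigma_{k_m}$ formula. Because of the first formula, every $\xi\in C_{k_m}$ is closed under $i\mapsto\nu_i$. So $\xi$ is a cardinal, and $\bbQ_\delta\in N_\xi$ for all $\delta<\xi$.

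The map $(e,m)\mapsto\langle k_m,\rho_m\rangle$ is total recursive, since it only manipulates formulas containing the numeral $e$. By the recursion theorem, we fix $e$ such that
\[
\{e\}(m)=\langle k_m,\rho_m\rangle\quad\text{for all }m.
\]

\begin{lemma}\label{sound}
Let $M$ be a transitive model of $\ZFC+\varphi$. Then $M^-\vDash T$. For each sentence $\psi_m$, we have $M\vDash\psi_m$ if and only if $M^-\vDash\rho_m$.
\end{lemma}
\begin{proof}
Fix $m$, and compute $C=C_{k_{m+1}}$ in $M^-$. Each of the following holds on a club of ordinals $\xi$ that is definable with parameters in $M$: the ordinal $\xi$ is good; $\xi\in C$ and $C\cap\xi$ has order type $\xi$; the formula $\psi_m$ is absolute between $V_\xi^M$ and $M$. Take $\xi$ in all three clubs. It is good and $k_m$-large, and $N_\xi$ agrees with $M^-$ about $\tau_m$ and $\rho_m$. The two clauses of goodness now give the two claims.
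\end{proof}

\subsection{Constructing the model}
From now on $N$ is a countable transitive model of $T$, and $\bbP$ is computed in $N$.

\begin{lemma}\label{basic}
Let $q\in\bbP$ have length $\delta$.
\begin{enumerate}
\item Every restriction of $q$, and every $r\le q$ of length $\delta$, is in $\bbP$.
\item For each $\delta'\ge\delta$, $q$ has an end-extension in $\bbP$ of length $\delta'$. We may prescribe the new bits at coordinates $3\gamma+2\ge\lambda$ by $\bbQ_\delta$-names, and we may put the bit $1$ at any one new coordinate $3\gamma+1\ge\lambda$.
\item If $D\subseteq\bbP$ is dense and definable with parameters, then some end-extension of $q$ in $\bbP$ captures $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item holds because the goodness of $\xi$ depends only on $G_\xi$. For the second, choose the new bits as prescribed and as (P1) requires, and make all other new bits $0$. This creates no new limit points in (P2).

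For the third, (1) implies that $\{u\res\delta\mid u\in D,\ u\le q\}$ is dense below $q$ in $\bbQ_\delta$. Choose a maximal antichain $I$ in this set, and for $r\in I$ choose $u_r\in D$ with $u_r\res\delta=r$. By (2), the $u_r$ have end-extensions $u'_r\in\bbP$ of a common length $\delta'$. By mixing names, there is an end-extension $q'\in\bbQ_{\delta'}$ of $q$ such that each $r\in I$ forces $q'(i)=u'_r(i)$ for all $i\in[\delta,\delta')$. Every generic filter containing $q'$ contains some $u'_r$. Hence $q'\in\bbP$, and $q'$ captures $D$.
\end{proof}

\begin{lemma}\label{truth}
Let $\xi$ be an element of $C_{k_m}$ or the height of $N$; in the latter case put $N_\xi=N$. Let $\langle G_\delta\mid\delta<\xi\rangle$ be a sequence of $\bbQ_\delta$-generic filters over $N$ that cohere under restriction. Put
\[
H=\bbP\cap\bigcup_{\delta<\xi}G_\delta,\qquad W_\xi=\bigcup_{\delta<\xi}V_\delta^{N[G_\delta]}.
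\]
Suppose that the lengths of conditions in $H$ are unbounded in $\xi$, and that $H$ meets $D_j(\vec s)$ for all $j<m$ and $\vec s\in N_\xi$. Then for all such $j,\vec s$ and all $q\in H\cap D_j(\vec s)$,
\[
W_\xi\vDash\psi_j(\vec s^{\,G})\iff q\Vdash^*\psi_j(\vec s).
\]
\end{lemma}
\begin{proof}
We have $H\subseteq N_\xi$, and $H$ is directed by Lemma~\ref{basic}(1). Every element of $V_\delta^{N[G_\delta]}$ has a name of rank below $\nu_\delta$, and the rank of a value is at most the rank of its name. So $W_\xi$ is the set of values of terms in $N_\xi$.

By directedness, it suffices to show that $W_\xi\vDash\psi_j(\vec s^{\,G})$ if and only if $q\Vdash^*\psi_j(\vec s)$ for some $q\in H$. We argue by induction on $j$. For atomic formulas, take a sufficiently long condition in $H$ and apply the forcing theorem for set forcing together with Lemma~\ref{basic}(1). Conjunction follows from directedness. For $\neg\psi_l$, use directedness and the fact that $H$ meets $D_l(\vec s)$. Finally, if $q\in H$ and $q\Vdash^*\exists x\,\psi_l(x,\vec s)$, then the choice of $k_m$ gives a witnessing term in $N_\xi$, to which the induction hypothesis applies. The converse holds because every element of $W_\xi$ is the value of a term in $N_\xi$.
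\end{proof}

Call $q\in\bbQ_\xi$ \emph{$m$-complete} if $\xi\in C_{k_m}$, all proper restrictions of $q$ are in $\bbP$, and each $D_j(\vec s)$ with $j<m$ and $\vec s\in N_\xi$ is captured by a proper restriction of $q$. The next lemma lets us pass limit stages.

\begin{lemma}\label{limit}
Let $q\le p_m$ be $m$-complete of length $\xi>|p_m|$. If $\xi$ is not $k_m$-large, then $q\in\bbP$.
\end{lemma}
\begin{proof}
Let $G_\xi\ni q$ be generic over $N$. The proper restrictions of $q$ guarantee (P1), and (P2) below $\xi$. So it is enough to show that $\xi$ is good in $N[G_\xi]$.

For $j\ge m$, the ordinal $\xi$ is not $k_j$-large, and there is nothing to check. Let $j<m$. Since $N\vDash T$ and $\xi\in C_{k_m}$, we have $N_\xi\vDash\tau_j$. Suppose that $\psi_j$ is a sentence. The hypotheses of Lemma~\ref{truth} hold by $m$-completeness, and $W_\xi=V_\xi^{N[G_\xi]}$ by Lemma~\ref{coding}(2). Moreover $p_{j+1}\in H\cap D_j$, because $q\le p_m\le p_{j+1}$. Therefore
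\[
V_\xi^{N[G_\xi]}\vDash\psi_j\iff p_{j+1}\Vdash^*\psi_j\iff N\vDash\rho_j\iff N_\xi\vDash\rho_j.\qedhere
\]
\end{proof}

\begin{lemma}\label{key}
Let $q\in\bbP$ with $q\le p_m$, and let $\eta$ be an ordinal of $N$. Then $q$ has an $m$-complete end-extension in $\bbP$ of length greater than $\eta$ that captures $D_m(\vec t\,)$ for all $\vec t\in N_\eta$.
\end{lemma}
\begin{proof}
We use induction on $m$. Increasing $\eta$ if necessary, list in $N$ the relevant tuples from $N_\eta$ as $\langle\vec t_i\mid i<\theta\rangle$, where $\theta$ is a limit ordinal and repetitions are allowed. Let $\langle\xi_i\mid i\le\theta\rangle$ be the first $\theta+1$ elements of $C_{k_m}$ above $\eta$, $\theta$, and the rank of $q$. By recursion in $N$, we define a chain $\langle q_i\mid i\le\theta\rangle$ of end-extensions in $\bbP$ such that $q_0=q$ and $q_i\in N_{\xi_{i+1}}$ for $i<\theta$.

Suppose that $q_i$ is given. We claim that $\Step_m(q_i,\xi_i,\vec t_i)$ holds in $N$. If $m>0$, then $q_i\le p_{m-1}$, so the induction hypothesis gives an end-extension of length greater than $\xi_i$ that captures $D_j(\vec s)$ for all $j<m$ and $\vec s\in N_{\xi_i}$. If $m=0$, use Lemma~\ref{basic}(2) instead. One application of Lemma~\ref{basic}(3) then proves the claim. Since $\xi_{i+1}\in C_{k_m}$, there is a witness in $N_{\xi_{i+1}}$. Let $q_{i+1}$ be the least such witness.

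At a limit $i\le\theta$, let $q_i=\bigcup_{l<i}q_l$. Since $\xi_l\le|q_{l+1}|<\xi_{l+1}$ and supports are full, $q_i\in\bbQ_{\xi_i}$. In particular, $q_i\in N_{\xi_{i+1}}$ if $i<\theta$. By construction, $q_i$ is $m$-complete. The order type of $C_{k_m}\cap\xi_i$ is at most $\xi_0+i$. This is less than $\xi_i$, because $\xi_i$ is a cardinal and $i<\xi_0<\xi_i$. Thus $\xi_i$ is not $k_m$-large, and Lemma~\ref{limit} gives $q_i\in\bbP$.

The condition $q_\theta$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compression}]
The first item is part of Lemma~\ref{sound}. For the second, let $N\vDash T$ be transitive and pointwise definable, of height $\alpha$.

We begin with uniqueness. Suppose that $M\vDash\ZFC+\varphi$ is transitive and $M^-=N$. Every ordinal is definable in $N$, hence in $M$. Since $M\vDash V=\HOD$, it is pointwise definable. By Lemma~\ref{sound}, its theory is determined by $N$. So $M$ is determined by $N$.

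We turn to existence. For $\delta<\alpha$ put
\[
G_\delta=\{r\in\bbQ_\delta\mid p_m\le r\text{ for some }m\},\qquad H=\bbP\cap\bigcup_{\delta<\alpha}G_\delta.
\]
Every class definable with parameters in $N$ equals $E_m$ for infinitely many $m$. Hence $H$ meets each such subclass of $\bbP$ that is dense below some $p_m$. If $E\in N$ is dense open in $\bbQ_\delta$, then $\{q\in\bbP\mid|q|\ge\delta,\ q\res\delta\in E\}$ is dense by Lemma~\ref{basic}(1) and (2). So the $G_\delta$ are generic filters over $N$, and they cohere. Let
\[
M=\bigcup_{\delta<\alpha}N[G_\delta]=W_\alpha.
\]

This is the union of a chain of transitive models of $\ZFC$ along which each $V_\gamma$ is eventually constant. So $M$ satisfies all axioms of $\ZFC$ except possibly Separation and Collection. To verify these, fix $m$. By Lemma~\ref{key}, $H$ contains $m$-complete conditions of arbitrarily large length $\xi<\alpha$. For such a $\xi$, we can apply Lemma~\ref{truth} both at $\xi$ and at $\alpha$. It follows that the formulas $\psi_j$ with $j<m$ are absolute between $W_\xi$ and $M$. Now $W_\xi=V_\xi^{N[G_\xi]}$ belongs to $M$, and so does every subset of it that is definable over it with parameters. Since $m$ is arbitrary, Separation and Collection follow.

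By Lemma~\ref{coding}, an ordinal $i\ge\lambda$ lies in $B^M$ exactly when its bit is $1$. Then (P1) gives $a^M=A$, so $M^-=N$. By Lemma~\ref{basic}(2) and genericity, $X^M$ is unbounded. By (P2), its limit points above $\lambda$ are good in $M$. Again by Lemma~\ref{basic}(2) and genericity, each set $x\subseteq\gamma$ in $M$ has the form $\{\eta<\gamma\mid 3(\delta+\eta)+2\in B^M\}$ for some $\delta$. Hence $M\vDash V=\HOD$, and so $M\vDash\varphi$. Finally, $\bbQ_\lambda$ is trivial, so $V_\lambda^M=V_\lambda^N$ by Lemma~\ref{coding}(2).
\end{proof}

\section{Single sentences attain every effective rank}

Our first application needs neither of the deep coding theorems.

\begin{proof}[Proof of Theorem~\ref{ranks}]
Apply Theorem~\ref{compression} to $T+\ZFC[A]$ with $\lambda=\omega+1$, and let $\varphi$ be the resulting sentence. We have two facts.
\begin{enumerate}
\item[(a)] Every transitive model of $\ZFC+\varphi$ has a definable inner model of $T$.
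\item[(b)] For every transitive $N\vDash T$, there is a transitive $M\vDash\ZFC+\varphi$ all of whose reals lie in $N$.
\end{enumerate}
Fact (a) is Theorem~\ref{compression}(1). For (b), collapse a countable elementary submodel of $N$, and expand it to a model of $\ZFC[A]$ by Theorem~\ref{quoted}(1). Collapse the substructure of definable elements of this expansion. The result is a pointwise definable transitive model of $T+\ZFC[A]$ whose reals lie in $N$, and Theorem~\ref{compression}(2) applies to it.

If $U<_\beta T$, then $U<_\beta\ZFC+\varphi$ by (a). Conversely, suppose that $U<_\beta\ZFC+\varphi$, and let $N$ and $M$ be as in (b). Then $M$ has a transitive model of $U$ as an element. By the L\"owenheim--Skolem theorem in $M$, some real in $M$ codes a well-founded model of $U$. This real lies in $N$, and hence so does the transitive collapse of the model. Thus $U<_\beta T$.

We proved (a) and (b) in $\ZFC$, with $\varphi$ computed from an index for $T$. So every transitive model of $\ZFC$ contains a transitive model of $T$ if and only if it contains one of $\ZFC+\varphi$. This gives the claim about successors.
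\end{proof}

The passage to an outer model cannot be avoided.

\begin{example}
Let $T$ be $\ZFC$ together with the scheme saying that every club class contains an inaccessible cardinal. Suppose that $N\vDash T$ is transitive of height $h(T)$. Any sentence $\chi$ true in $N$ holds in $V_\kappa^N$ for some $\kappa$ inaccessible in $N$. So $\ZFC+\chi<_\beta T$ by Lemma~\ref{heights}. A sentence as in Theorem~\ref{ranks} must therefore be false in $N$.
\end{example}

\section{Every \texorpdfstring{$\Sigma^1_1$}{Sigma-1-1} class is captured by a sentence}

In this section we prove Theorems \ref{spectra} and \ref{classes}. We first pass to models that are determined by their theories, so that a $\Sigma^1_1$ property of the model becomes a $\Sigma^1_1$ property of a real. We then hide a witness for this property in a generic class.

\begin{definition}
A transitive model $K=(L_\alpha[A],\in,A)$ of $\ZFC[A]$ is \emph{anchored} if $L_\eta[A\cap\omega]\nvDash\ZFC$ for all $\eta<\alpha$. Its \emph{core} is the inner model $L_\alpha[\{\eta\mid\omega+\eta\in A\}]$.
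\end{definition}

Among transitive models of $\ZFC[A]$, being anchored is expressed by one sentence.

\begin{lemma}\label{anchor}
Every anchored model is pointwise definable. Every countable transitive $N\vDash\ZFC$ is the core of an anchored model $K$. If $N$ is countable in an admissible set $\mathbb A$, then we can take $K\in\mathbb A$.
\end{lemma}
\begin{proof}
Let $K$ be anchored, with height $\alpha$ and $R=A\cap\omega$. The definable elements of $(L_\alpha[R],\in,R)$ form an elementary substructure. It collapses to a pointwise definable model $(L_\eta[R],\in,R)$ of $\ZFC$, and anchoring forces $\eta=\alpha$. So every ordinal is definable in $K$. Since $K\vDash V=L[A]$, so is every set.

Given $N$, apply the three parts of Theorem~\ref{quoted} in turn. We obtain a class $A_0$ with $(N,A_0)\vDash\ZFC[A]$, then a model $L_\alpha[R_0]$ over which $A_0$ is definable with parameters, and then a model $L_\alpha[R]\ni R_0$. The class $A=R\cup\{\omega+\eta\mid\eta\in A_0\}$ is definable with parameters over $L_\alpha[R]$. So $(L_\alpha[R],\in,A)$ is anchored, and its core is $N$. Each step requires only a filter meeting the definable dense classes of a countable structure. Such a filter and the resulting extension can be constructed inside $\mathbb A$ from an enumeration of the structure.
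\end{proof}

The next lemma uses Simpson's device \cite{Si} of writing information between the steps that meet dense classes; see also \cite{HLR}. Each value of the witness $f$ will be definable, but $f$ need not be in the model. We regard theories as elements of $2^\omega$, and we write $A\oplus Y=\{2\eta\mid\eta\in A\}\cup\{2\eta+1\mid\eta\in Y\}$.

\begin{lemma}\label{paths}
Let $F\subseteq2^\omega\times\omega^\omega$ be $\Pi^0_1$. There is an r.e.\ theory $T_F\supseteq\ZFC[A]$ whose transitive models correspond bijectively to the pairs $(K,f)$ such that $K$ is anchored and $(\Th(K),f)\in F$. The model corresponding to $(K,f)$ is pointwise definable. It has the same universe as $K$, and its predicate has the form $A^K\oplus Y$.
\end{lemma}
\begin{proof}
Let $K$ be anchored, of height $\alpha$, and let $f\in\omega^\omega$. We define binary sequences $s_n\in K$ of ordinal length, starting with $s_0=\varnothing$. Let $s'_n$ be $s_n$ followed by $f(n)$ zeros and a one. Let $s_{n+1}$ be the $K$-least binary sequence in $E_n^K$ extending $s'_n$, if there is one, and $s'_n$ otherwise. Since $K$ is pointwise definable, $\bigcup_ns_n$ is generic for $2^{<\Ord}$ over $K$. It is therefore the characteristic function of a set $Y_f\subseteq\alpha$. By Theorem~\ref{quoted}(1), the universe of $K$ with the predicate $A^K\oplus Y_f$ is a model of $\ZFC[A]$. It is pointwise definable because $K$ is.

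In this model, $f(n)$ is the number of zeros that follow $s_n$ in $Y_f$ before the next one, and $s_{n+1}$ is defined from $s_n$ and $f(n)$. So for each $n$ we can compute formulas, independent of $K$ and $f$, that define $s_n$ and $f(n)$.

Let $F$ be the set of branches of a recursive tree $S$. Regard the predicate of $\mathcal L_A$ as a join $A'\oplus Y$. The theory $T_F$ consists of $\ZFC[A]$, axioms saying that $(V,\in,A')$ is an anchored model of $\ZFC[A]$, and the following sentences for each $n$:
\begin{enumerate}
\item The formulas for $s_n$ and $f(n)$ define an initial segment of $Y$ and a natural number, respectively.
\item $(t\res n,f\res n)\in S$, where $t\res n$ lists the truth values in $(V,\in,A')$ of the first $n$ sentences.
\end{enumerate}
The model built from $(K,f)$ satisfies $T_F$ when $(\Th(K),f)\in F$. Conversely, a transitive model of $T_F$ determines an anchored $K$ and a function $f$ with $(\Th(K),f)\in F$. Its class $Y$ extends every $s_n$, so $Y=Y_f$.
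\end{proof}

Let $\iota(x)$ be the formula $x\in L[\{\eta\mid2(\omega+\eta)\in a\}]$. Applying Theorem~\ref{compression} to $T_F$ gives the following.

\begin{corollary}\label{master}
For each $\Pi^0_1$ set $F\subseteq2^\omega\times\omega^\omega$ there is a sentence $\varphi$ such that the transitive models $M$ of $\ZFC+\varphi$ correspond bijectively to the pairs $(K,f)$ with $K$ anchored and $(\Th(K),f)\in F$. Under this correspondence, $\iota^M$ is the core of $K$.\qed
\end{corollary}

If $t$ is the theory of a pointwise definable structure $K$, then the definitions, taken modulo equality according to $t$, form a copy of $K$. We call it the \emph{term model} of $t$. Copies on $\omega$ of the term model, of its ordinals, and of its core can be obtained from $t$ by arithmetical functions. We extend these functions to all reals $t$ in some arithmetical way.

\begin{proof}[Proof of Theorem~\ref{classes}]
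Assume (2). Consider the $\Sigma^1_1$ set of relations isomorphic to $\iota^M$ for some countable, possibly ill-founded, model $M$ of $\ZFC+\varphi$. If $\iota^M$ is well-founded, then so are the ordinals of $M$, and hence so is $M$. This proves (1).

Assume (1), as witnessed by a $\Sigma^1_1$ set $\mathcal R$ of relations. The set of $t$ such that the core of the term model of $t$ lies in $\mathcal R$ is $\Sigma^1_1$. Write it as the projection of a $\Pi^0_1$ set $F$, and let $\varphi$ be given by Corollary~\ref{master}. The models $\iota^M$ are then exactly the members of $\mathcal K$ that are cores of anchored models. By Lemma~\ref{anchor}, these are all the members of $\mathcal K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spectra}]
As in the preceding proof, $\Spec(T)$ is always $\Sigma^1_1$ in $T$. If $C\subseteq\Spec(\ZFC)$ is $\Sigma^1_1$, apply Theorem~\ref{classes} to $\{L_\alpha\mid\alpha\in C\}$.

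Now let $C\subseteq\Spec(\ZFC)$ be $\Sigma^1_1(z)$. Relativizing Lemma~\ref{paths} and the choice of $F$ to $z$, we get a theory $T_F$ whose transitive models are pointwise definable and have exactly the heights in $C$. Let $\varphi_0$ be the sentence that Theorem~\ref{compression} gives for $\ZFC[A]$ itself. Then $C$ is the spectrum of $\ZFC+\varphi_0$ together with the relativizations to $(L[a],\in,a)$ of the axioms of $T_F$.
\end{proof}

In particular, we can identify the levels of the $<_\beta$ hierarchy of finite extensions. We can also answer the set-theoretic version of Asser's question, which asks whether spectra are closed under complementation.

\begin{corollary}
The ordinals $h(\ZFC+\varphi)$ are exactly the least elements of nonempty $\Sigma^1_1$ subsets of $\Spec(\ZFC)$. The spectra of finite extensions of $\ZFC$ are closed under finite intersections. If $\Spec(\ZFC)$ is infinite, they are not closed under complementation in $\Spec(\ZFC)$.
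\end{corollary}
\begin{proof}
The first two claims are immediate from Theorem~\ref{spectra}. For the third, let $\alpha_n$ be the $n$-th element of $\Spec(\ZFC)$, counting from $0$, and let $\chi_n$ be the $n$-th sentence. A transitive model of $\ZFC$ has height $\alpha_n$ exactly when it thinks that precisely $n$ levels of $L$ satisfy $\ZFC$. So $\{\alpha_n\mid\alpha_n\in\Spec(\ZFC+\chi_n)\}$ is $\Sigma^1_1$, and hence is the spectrum of a finite extension. Its complement differs from $\Spec(\ZFC+\chi_n)$ at $\alpha_n$, for every $n$.
\end{proof}

\section{Theories with exactly one \texorpdfstring{$\beta$}{beta}-model}

It remains to prove Theorem~\ref{categorical}. We return to writing $\alpha^+$ for the next admissible ordinal. The forward direction uses known methods; the omitting types argument comes from Paris \cite{Pa} and Enayat \cite{En}.

\begin{lemma}\label{necessary}
If $M$ is $\beta$-categorical of height $\alpha$, then $M\in L_{\alpha^+}$ and $\alpha$ is isolated.
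\end{lemma}
\begin{proof}
Let $M$ be the only transitive model of $\ZFC+\varphi$, and let $t=\Th(M)$. We first show that $M$ is pointwise definable. Let $p$ be the partial type of an undefinable ordinal. It is non-principal over $t$, since the least ordinal satisfying a formula is definable. If a model of $t$ omits $p$, then its ordinals embed into those of $M$, so it is well-founded and hence isomorphic to $M$. By the omitting types theorem, $M$ is countable and omits $p$.

For a set of ordinals $x\in M$, let $p_x$ be the partial type of a set of ordinals that contains the same definable ordinals as $x$. No model of $t$ omits both $p$ and $p_x$, so $p_x$ is principal. A formula witnessing this defines $x$ in $M$. Every set is definable from a set of ordinals, so $M$ is pointwise definable.

If $w$ codes $\alpha$, then $t$ is the only complete theory of a model of $\ZFC+\varphi$ whose ordinals are isomorphic to $w$. So $t$ is a $\Sigma^1_1(w)$ singleton. Let $g_0,g_1\colon\omega\to\alpha$ be mutually generic collapses over $L_{\alpha^+}$, meeting all dense sets definable there with parameters. Each $L_{\alpha^+}[g_i]$ is admissible and contains a code for $\alpha$, so it contains $t$. By mutual genericity, $t\in L_{\alpha^+}$. Collapsing the term model of $t$ gives $M\in L_{\alpha^+}$.

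Finally, $\{\alpha\}=\Spec(\ZFC+\varphi)$ is $\Sigma^1_1$. For $\sigma(x)$ we take ``$\ZFC+\varphi$ has a transitive model of height $x$.''
\end{proof}

For the converse we need to single out one anchored model and one witness $f$. The next two lemmas do this.

\begin{lemma}\label{definable}
If $\alpha$ is isolated, then every $x\in L_{\alpha^+}$ is countable in $L_{\alpha^+}$. Moreover, there is a $\Sigma_1$ formula $\chi$ such that $L_{\alpha^+}\vDash\chi(x)$ and $x$ is the only solution of $\chi$ in $L$.
\end{lemma}
\begin{proof}
Let $\sigma$ witness that $\alpha$ is isolated. In $L_{\alpha^+}$, the ordinal $\alpha$ is the only admissible $\eta$ for which there is $\gamma>\eta$ such that $L_\gamma\vDash\sigma(\eta)$ and $(\eta,\gamma]$ contains no admissible ordinal. So $\alpha$ is $\Sigma_1$-definable there. The $\Sigma_1$-definable elements of $L_{\alpha^+}$ form a level $L_\delta\prec_{\Sigma_1}L_{\alpha^+}$ \cite[Theorem V.7.8]{Ba}. Such a $\delta$ is admissible, and $\delta>\alpha$, so $\delta=\alpha^+$.

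Thus $x$ has a $\Sigma_1$ definition in $L_{\alpha^+}$. Asking for the $<_L$-least pair of a solution and a witness gives $\chi$. Choose a limit $\gamma<\alpha^+$ with $L_\gamma\vDash\chi(x)$. The definable elements of $L_\gamma$ collapse to a level that is countable in $L_{\alpha^+}$. This level contains a solution of $\chi$, which must be $x$.
\end{proof}

\begin{lemma}\label{unique}
Let $\mathcal P\subseteq\mathcal S\subseteq2^\omega$, where $\mathcal P$ is $\Pi^1_1$ and $\mathcal S$ is $\Sigma^1_1$. There is a $\Pi^0_1$ set $F\subseteq\mathcal S\times\omega^\omega$ such that each $t\in\mathcal P$ has exactly one $f$ with $(t,f)\in F$.
\end{lemma}
\begin{proof}
Uniformly in $t$, compute a linear order $<_t$ that is well-founded exactly when $t\in\mathcal P$, and a tree $S_t$ on $\omega$ that has an infinite branch exactly when $t\in\mathcal S$. A \emph{certificate} for $t$ is a family $\langle Z_b\rangle$, indexed by the field of $<_t$, such that for every $b$,
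\[
\varnothing\in Z_b=\{s\in S_t\mid\forall c<_tb\ \exists n\ (s^\frown n\in Z_c)\}.
\]
If $t\in\mathcal P$, then the recursion has a unique solution. The nodes on an infinite branch of $S_t$ lie in every $Z_b$, so this solution is a certificate. If $t\notin\mathcal S$, then $<_t$ has an infinite descending sequence. A certificate would turn this sequence into an infinite branch of $S_t$, so there is none.

Being a certificate for $t$ is arithmetical. Adjoining the least Skolem functions for this condition makes it $\Pi^0_1$ and does not change the number of solutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{categorical}]
The forward direction follows from Lemma~\ref{necessary}, since $L_{\alpha^+}$ contains every subset of $M$ that is definable over $M$.

Conversely, suppose that $\alpha$ is isolated and $N\in L_{\alpha^+}$. By Lemmas \ref{definable} and \ref{anchor}, $N$ is the core of an anchored model $K\in L_{\alpha^+}$. Let $t_0=\Th(K)$, and let $\chi$ define $t_0$ as in Lemma~\ref{definable}. Let $\mathcal R$ be a $\Sigma^1_1$ set of relations representing a set of ordinals with least element $\alpha$. Define:
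\begin{itemize}
\item $t\in\mathcal P$ if $t\in L_{\omega_1^t}$ and $L_{\omega_1^t}\vDash\chi(t)$;
\item $t\in\mathcal S$ if the ordinals of the term model of $t$ form a relation in $\mathcal R$, and $\chi$ has no solution other than $t$ in $L_{\omega_1^t}$.
\end{itemize}
Then $\mathcal P$ is $\Pi^1_1$ and $\mathcal S$ is $\Sigma^1_1$.

If $t$ is the theory of an anchored model of height at least $\alpha$, then $\omega_1^t\ge\alpha^+$, and so $L_{\omega_1^t}\vDash\chi(t_0)$. It follows that $\mathcal P=\{t_0\}\subseteq\mathcal S$, and that $K$ is the only anchored model whose theory lies in $\mathcal S$. Take $F$ from Lemma~\ref{unique}. Exactly one pair $(K,f)$ is as in Corollary~\ref{master}. Hence the resulting theory $\ZFC+\varphi$ has exactly one transitive model $M$, and $\iota^M=N$.
\end{proof}

Taking $N=L_\alpha$, we see that the heights of $\beta$-categorical models are exactly the isolated elements of $\Spec(\ZFC)$. Familiar theories give levels of both kinds.

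\begin{example}
If $T\supseteq\ZFC+(V=L)$ is r.e.\ and has a transitive model, then $\alpha=h(T)$ is isolated, as witnessed by the formula $L_x\vDash T$. So every transitive model of $\ZFC$ of height $\alpha$ in $L_{\alpha^+}$ is a definable inner model of a $\beta$-categorical model.

On the other hand, suppose that $\alpha$ is the height of a countable transitive model $N$ of $\ZFC+{}$``$0^\sharp$ exists.'' Build the model with $\alpha+\omega$ indiscernibles from $(0^\sharp)^N$. By remarkability, it end-extends $L_\alpha$, and $\alpha$ is one of its indiscernibles. Its well-founded part is admissible and so includes $L_{\alpha^+}$. Thus $\alpha$ is uncountable in $L_{\alpha^+}$, and by Lemma~\ref{definable} it is not isolated. Hence no finite extension of $\ZFC$ at the $<_\beta$-level of ``$0^\sharp$ exists'' has a unique $\beta$-model.
\end{example}

\end{document}
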